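\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\pass}{\mathit{pass}}
\newcommand{\ask}{\mathit{ask}}
\newcommand{\chk}{\mathord{?}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lr}{\mathsf{r}}

\begin{document}

\title{Capacity Cannot Be Traded for Memory in Consumption Games
  on Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Capacity and Memory on Infinite Trees}
\institute{}
\maketitle

\begin{abstract}
Colcombet and L\"oding conjectured that a player who can win a parity game
while keeping its counters below a bound can also win with an amount of memory
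independent of that bound, provided that the bound is relaxed. The conjecture
is known to fail on general graphs, but it has remained open for tree arenas,
which is the case needed for the theory of regular cost functions over infinite
trees. We refute it for tree arenas of width two and co-B\"uchi objectives.
With $k$ counters and bound $N$, the trivial $(N+1)^k$ memory states are
necessary, however far the bound is relaxed. We also show that the simulation
and duality theorems which the conjecture was meant to yield are false.
Nevertheless, domination and equivalence of nondeterministic $S$-parity automata
are decidable. All three results rest on the correspondence between finite
capacities and Streett conditions in consumption games.
\end{abstract}

\section{Introduction}\label{sec-intro}

In this paper we refute the \emph{Colcombet--L\"oding conjecture for tree
arenas}. The conjecture was to play the role, for automata with counters, that
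memoryless determinacy plays in the proof of Rabin's theorem. We show that it
fails in the strongest possible sense, that the automata translations expected
from it do not exist, and that one of the associated decision problems can be
solved without them.

Informally, the games in question are played by players $\Box$ and $\Diamond$ on
a graph whose edges \emph{consume} or \emph{reload} finitely many resources, as
in the consumption games of Br\'azdil, Chatterjee, Ku\v{c}era, and
Novotn\'y~\cite{BCKN}. (In the literature on cost functions one speaks of
incrementing and resetting counters.) Player~$\Box$ wins with
\emph{capacity}~$N$ if she satisfies a parity condition and never consumes more
than $N$ units of a resource without a reload. She may need to remember the
current consumption, which takes more memory as $N$ grows. The conjecture says
that a fixed amount of memory suffices once the capacity is raised to some
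$\alpha(N)$. The graphs that matter are the \emph{tree arenas}, i.e., products of
a finite automaton with an infinite tree, because there a strategy with fixed
memory can be guessed by another automaton.

Our counterexample can be explained in terms of a committee. In each round,
player~$\Diamond$ either declares a recess or tables a proposal of some
\emph{level} between $1$ and $n$. He may withdraw the proposal himself, or put
it to player~$\Box$, who accepts it or spends one of her vetoes. During a recess
he may call an election, which restores her vetoes. She wants to see only
finitely many elections. The patience of player~$\Diamond$ is limited. He gives
up forever after more than $M$ failed proposals of one level with no proposal of
a higher level in between, where a recess counts as a failure of level~$0$. The
minutes, which are the current node of the tree, list the levels and the
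outcomes. They do not say who stopped a proposal, or when elections were held.

Player~$\Box$ wins with $n$ vetoes, however large $M$ is, by vetoing exactly the
proposals whose level is a record since the last election. Indeed, every late
enough election then causes a failure at the highest recurring level, and the
patience at that level is never restored. This strategy uses $n+1$ memory states.
We prove that for large $M$ no strategy uses fewer, even if it has many more
vetoes and may consult the minutes.
\smallskip

\noindent
\textbf{Main Results.}
Automata with resources assign values in $\Nset\cup\{\infty\}$ to trees.
A \emph{$B$-automaton} minimizes the capacity, and an \emph{$S$-automaton}
maximizes the consumption observed at designated moments. A function $g$ is
\emph{dominated} by $h$ if it is bounded wherever $h$ is bounded, and two
functions are \emph{equivalent} if they dominate each other (formal definitions
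follow in Section~\ref{sec-prelim}). We consider three problems about infinite
trees.
\begin{enumerate}
\item[(A)] \emph{Trade-off.} Can capacity be traded for memory on tree arenas?
\item[(B)] \emph{Simulation and duality.} Is every alternating $B$-automaton,
  every nondeterministic $S$-automaton, and every sentence of cost monadic
  second-order logic (cost MSO) equivalent to a nondeterministic $B$-automaton?
\item[(C)] \emph{Domination.} Can one decide whether a nondeterministic
  $S$-automaton is dominated by an alternating $B$-automaton, or by another
  nondeterministic $S$-automaton?
\end{enumerate}
Over finite trees, all the answers are positive~\cite{CL10}. Over infinite trees
we obtain the following.
\begin{itemize}
\item For all $k,N\geq 1$ there is a co-B\"uchi game with $k$ resources on a tree
  arena of width two in which player~$\Box$ wins with capacity~$N$, but no
  strategy with fewer than $(N+1)^k$ memory states wins with \emph{any} finite
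  capacity. This is exactly tight (Theorem~\ref{thm-memory}).
\item All three parts of~(B) have a negative answer. They are refuted by a single
  function, which is computed by a two-state alternating automaton with one
  resource (Theorem~\ref{thm-automata}).
\item Both problems in~(C) are decidable for arbitrary parity conditions
  (Theorem~\ref{thm-domination}).
\end{itemize}

The idea that we take from~\cite{BCKN} is that, in a finite game, \emph{some}
capacity suffices exactly when a Streett condition can be enforced: whatever is
consumed infinitely often is reloaded infinitely often. We apply this to the
player who selects a branch of the tree. In the example, his patience consists of
$n+1$ reloadable resources. This removes $M$ from the problem and leaves a limit
situation in which capacities must be respected on all branches, but the parity
condition only on those that satisfy a Streett condition. The limit situation can
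be analyzed directly.
\smallskip

\noindent
\textbf{Related Work.}
Regular cost functions~\cite{Col13} generalize the automata used to solve the
star height problem~\cite{Kirsten}. Their extension to infinite trees was
motivated by the reduction of the nondeterministic Mostowski index problem to a
boundedness question~\cite{CL08}, and the conjecture is stated in~\cite{ColHab}.
The closest earlier work is that of Fijalkow, Horn, Kuperberg, and
Skrzypczak~\cite{FHKS}. They disproved the conjecture for general finite arenas,
proved it for arenas over \emph{thin} trees (those with countably many branches),
and left open the case of all tree arenas. Vanden Boom~\cite{VB11,VB12}
established the trade-off for B\"uchi objectives on a class of arenas that
includes tree arenas. Our example therefore lies just outside the known positive
cases; see Table~\ref{tb-memory}. Decidable fragments of cost MSO over infinite
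trees were found in~\cite{VB11,BCKPV}. Domination was known to be decidable when
a nondeterministic $S$-automaton is compared with a \emph{nondeterministic}
$B$-automaton~\cite{VB11,VB12}. By Theorem~\ref{thm-automata}, the automata
in~(C) cannot in general be brought into this form.

\begin{table}[t]
\centering
\caption{Memory needed when the capacity $N$ may be relaxed; $k$ is the number of
resources.}
\label{tb-memory}
\begin{tabular}{|l|l||l|l|}
\hline
Arenas & Objective & Memory & Reference\\
\hline\hline
finite trees & reachability & independent of $N$ & \cite{CL10}\\
thin trees & parity & independent of $N$ & \cite{FHKS}\\
all trees & B\"uchi & independent of $N$ & \cite{VB11,VB12}\\
general finite graphs & reachability & unbounded & \cite{FHKS}\\
\hline
all trees & co-B\"uchi, parity & exactly $(N+1)^k$ & Theorem~\ref{thm-memory}\\
\hline
\end{tabular}
\end{table}

Several other ingredients have earlier sources. The exchange of bounds for
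Streett conditions also appears in~\cite{CL10,Boj15}. The nested components in
the proof of Lemma~\ref{lem-index} follow the classical arguments for index
hierarchies~\cite{Wagner,Niwinski}, and the counting in Lemma~\ref{lem-count} is
in the spirit of the memory lower bounds of~\cite{DJW}. The ``watched'' resources
of Section~\ref{sec-domination} are a form of the history-deterministic
translation between $S$- and $B$-objectives used in~\cite{CL10}.

Section~\ref{sec-prelim} fixes the notation, and Section~\ref{sec-transfer}
develops the passage to the limit. Problems (A) and~(B) are solved in
Section~\ref{sec-lower}, and problem~(C) in Section~\ref{sec-domination}.
Section~\ref{sec-concl} lists the questions that we leave open. Full proofs are
in the Appendix.

\section{Definitions}
\label{sec-prelim}

Let $(G_1,R_1),\ldots,(G_d,R_d)$ be pairs of sets of letters. A word is
\emph{$M$-covered} if, for each~$i$, every factor without a letter from $R_i$
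contains at most $M$ letters from~$G_i$. An infinite word is \emph{fair} if it
satisfies the Streett condition: for each~$i$, if it contains infinitely many
letters from $G_i$, then it contains infinitely many letters from~$R_i$.
Infinite $M$-covered words are fair.

A \emph{tree} over a finite alphabet $\Sigma$ is a map
$t\colon\{0,1\}^*\to\Sigma$. A map on words is \emph{regular} if it is computed by
a deterministic finite automaton with outputs in its states. An infinite sequence
of priorities satisfies the \emph{parity condition} if the largest priority that
occurs infinitely often is even. The \emph{co-B\"uchi} and \emph{B\"uchi}
conditions are the cases with priorities $\{0,1\}$ and $\{1,2\}$, respectively.

\begin{definition}
A \emph{game of dimension $k$} is a countable directed multigraph with an initial
vertex, in which every edge carries an \emph{update} from $\{0,-1,\omega\}^k$ and
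a \emph{priority} from a fixed finite subset of~$\Nset$. Every vertex has a
finite nonempty set of \emph{options}, each of which is a finite nonempty set of
outgoing edges. In each step, player~$\Box$ selects an option and
player~$\Diamond$ selects an edge in it.
\end{definition}

\noindent
A vertex \emph{belongs to $\Diamond$} if it has one option, and \emph{to $\Box$}
if its options are singletons. Our counterexamples use only these two kinds of
vertices. The \emph{consumption} of resource~$i$ after a history is the number of
entries $-1$ in the $i$-th component since the last $\omega$ in that component,
or since the start. A strategy of player~$\Box$ \emph{wins with capacity~$N$} if
every play consistent with it satisfies the parity condition and keeps all
consumptions at most~$N$.

A strategy with \emph{$m$ memory states} starts in memory state~$1$ of
$\{1,\ldots,m\}$. It selects an option as a function of the vertex and the memory
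state, and updates the memory state as a function of that state and the edge
taken. These functions are arbitrary. A game is played on a \emph{tree arena of
width~$w$} if its vertex set is $Q\times\{0,1\}^*$ with $|Q|=w$, and every edge
leads from some $(q,v)$ to some $(q',vb)$ with $b\in\{0,1\}$. The statement that
we refute is the following.

\begin{quote}
\emph{Trade-off conjecture for tree arenas.} For all $k,p,w$ there are
$m\in\Nset$ and $\alpha\colon\Nset\to\Nset$ such that, in every game of
dimension~$k$ with $p$ priorities on a tree arena of width~$w$, if player~$\Box$
wins with capacity~$N$, then she wins with capacity $\alpha(N)$ using $m$ memory
states.
\end{quote}

\begin{definition}
An \emph{alternating $B$-automaton} $\A$ has a finite set $Q$ of states with an
initial state~$q_0$. To every state and letter it assigns a nonempty set of
options, each of which is a nonempty set of \emph{moves} $(b,q',\delta,p)$
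consisting of a direction, a state, an update, and a priority. For a tree~$t$,
the game $G(\A,t)$ starts in $(q_0,\varepsilon)$, and the options of $(q,v)$ are
those assigned to $q$ and $t(v)$, the move above leading to $(q',vb)$. The value
$\sem{\A}(t)$ is the least capacity with which player~$\Box$ wins $G(\A,t)$, or
$\infty$ if there is none.
\end{definition}

\noindent
A \emph{nondeterministic parity automaton} has priorities on its states, and each
of its transitions reads a state and a letter and sends a state in each
direction. A run is \emph{accepting} if all its branches satisfy the parity
condition. In a \emph{nondeterministic $B$-automaton}, a transition also carries
an update for each direction. The value of a tree is the least $N$ such that some
accepting run keeps all consumptions at most $N$ on all branches. A
\emph{nondeterministic $S$-automaton} may use a fourth entry $\chk$ in its
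updates. It \emph{checks} the resource, i.e., outputs its consumption and then
reloads it. Here the value of a run is the infimum of all its outputs, and the
value of a tree is the supremum over the accepting runs. We put
$\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\emph{Cost MSO} extends MSO by atoms $|X|\leq N$, which must occur positively.
The value of a sentence on a tree is the infimum of the numbers $N$ that make it
true. For functions $g,h$ on trees we write $g\preccurlyeq h$ if $g$ is bounded
on every set on which $h$ is bounded. They are \emph{equivalent} if
$g\preccurlyeq h$ and $h\preccurlyeq g$.

Apart from the Boolean closure of $\omega$-regular languages, we use three
classical facts.
\begin{enumerate}
\item[(F1)] Parity games on countable graphs are determined, and the winner has a
  memoryless winning strategy~\cite{Zielonka}.
\item[(F2)] Games with $\omega$-regular objectives on finite graphs are
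  determined, and the winner has a finite-memory winning strategy~\cite{BL69}.
\item[(F3)] Over trees of any fixed finite branching degree, the languages of
  alternating automata with $\omega$-regular objectives are effectively closed
  under intersection, have decidable emptiness, and contain a regular tree when
  they are nonempty~\cite{MS95,Thomas}.
\end{enumerate}

\section{From Finite Capacities to Streett Conditions}
\label{sec-transfer}

We begin with the argument by which \cite[Section~3]{BCKN} obtains sufficient
capacities from a winning strategy in a Streett game.

\begin{lemma}
\label{lem-reload}
Consider a game on a finite graph, finitely many pairs of sets of edges, and a
finite-memory strategy of one of the players. If all plays consistent with the
strategy are fair, then there is $M$ such that all of them are $M$-covered.
\end{lemma}

\noindent
We use this lemma to take limits of strategies and of runs. A plain compactness
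argument would preserve capacities but lose the parity condition. The
construction below retains it on all fair branches.

\begin{definition}
A \emph{constraint system} consists of finite sets $A$ of letters and $\Gamma$ of
labels, a set $\Gamma_0\subseteq\Gamma$, a relation
$C\subseteq\Gamma\times A\times\Gamma$, an $\omega$-regular set
$W\subseteq(\Gamma\times A)^\omega$, and finitely many pairs of subsets of
$\Gamma\times A$.

Let $\lambda\colon A^*\to\Gamma$. The \emph{trace} of a word $a_1a_2\cdots$ is
$(\lambda(\varepsilon),a_1)(\lambda(a_1),a_2)\cdots$. We call $\lambda$
\emph{legal} along a word if $\lambda(\varepsilon)\in\Gamma_0$ and
$(\lambda(u),a,\lambda(ua))\in C$ for every prefix $ua$ of the word. We call
$\lambda$
\begin{itemize}
\item an \emph{$M$-solution} if it is legal along all words with an $M$-covered
  trace, and all its infinite $M$-covered traces belong to~$W$;
\item a \emph{limit solution} if it is legal along all words, and all its fair
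  traces belong to~$W$.
\end{itemize}
\end{definition}

\begin{lemma}[Transfer]
\label{lem-transfer}
If a constraint system has an $M$-solution for every~$M$, then it has a regular
limit solution.
\end{lemma}

\noindent
The reason is that, in the absence of a limit solution, an opponent who picks the
letters can defeat every labelling along a fair trace. By Lemma~\ref{lem-reload}
he can do so within some capacity~$M$, and then there is no $M$-solution. Both
lemmas are proved in Appendix~\ref{app-transfer}.

\section{Lower Bounds for Strategies and Automata}
\label{sec-lower}

\subsection{The Veto Automaton}

The automaton $\V_1$ has dimension one, the states $\pass$ (initial) and $\ask$,
and the alphabet $\{\lc,\lr,\lo\}$, for \emph{choice}, \emph{recess}, and
\emph{offer}. Its moves are the following.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Letter & State & Owner & Moves\\
\hline
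$\lc$ & either & $\Diamond$ & $(b,q,0,0)$ for every direction $b$ and state $q$\\
$\lr$ & either & $\Diamond$ & $(0,\pass,0,0)$, or the \emph{restart}
  $(0,\pass,\omega,1)$\\
$\lo$ & $\pass$ & $\Diamond$ & $(0,\pass,0,0)$\\
$\lo$ & $\ask$ & $\Box$ & $(1,\pass,0,0)$, or the \emph{veto} $(0,\pass,-1,0)$\\
\hline
\end{tabular}
\end{center}
Restarts are the elections of Section~\ref{sec-intro}. The parity condition says
that there are finitely many of them.

In the $k$-dimensional variant $\V_k$, a restart reloads all resources, and there
are $k$ vetoes, all of priority~$0$. The $i$-th veto consumes resource~$i$ and
reloads the resources $1,\ldots,i-1$. Read a vector $c\in\{0,\ldots,N\}^k$ of
consumptions as the number $\sum_i c(i)(N+1)^{i-1}$. A veto that respects
capacity $N$ strictly increases this number, and the veto for the least $i$ with
$c(i)<N$ increases it by exactly one. Hence
\begin{equation}
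\label{eq-vetoes}
\text{capacity $N$ permits exactly $(N+1)^k-1$ vetoes without a restart.}
\end{equation}

For $n\geq 1$, let $A_n=\{(0,0)\}\cup(\{1,\ldots,n\}\times\{0,1\})$. The
\emph{level} of $(j,b)$ is~$j$. Covered and fair words over $A_n$ always refer to
the pairs
\[
  G_j=\{(j,0)\},\qquad R_j=\{a\in A_n\mid a\text{ has level}>j\},
  \qquad 0\leq j\leq n .
\]
So an infinite word is fair iff $(j,0)$ occurs only finitely often, where $j$ is
the highest level that occurs infinitely often. Let $T_{n,M}$ be the set of
finite $M$-covered words.

We encode letters by the prefix code $\code{(j,b)}=0^j1b$, extended to words by
concatenation. For every $u\in T_{n,M}$, the tree $t_{n,M}$ has the letter $\lr$
at $\code{u}1$ and the letter $\lo$ at $\code{u}0^j1$ for $1\leq j\leq n$. All
other nodes carry~$\lc$. This tree is regular. The tree $t_n$ has $\lc$ at every
node $0^M$, and a copy of $t_{n,M}$ rooted at $0^M1$.

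A play on $t_{n,M}$ proceeds in \emph{rounds}, each leading from some
$(\pass,\code{u})$ to some $(\pass,\code{ua})$. Player~$\Diamond$ picks the
level~$j$. He can always obtain the letter $(j,0)$, whereas for $(j,1)$ he must
ask and not be vetoed. If the word leaves $T_{n,M}$, or he moves to
$\code{u}0^{n+1}$, the play enters a subtree labelled only by $\lc$, where
no veto or restart is possible.

\begin{lemma}
\label{lem-record}
If $n\leq (N+1)^k-1$, then player~$\Box$ wins $G(\V_k,t_n)$ and all the games
$G(\V_k,t_{n,M})$ with capacity~$N$.
\end{lemma}

\subsection{The Memory of Winning Strategies}

We summarize the behaviour of a strategy during one round by a finite object.
A \emph{table} over the memory states $\{1,\ldots,m\}$ is a set of tuples
$(\mu,a,\delta,\mu')$ which, for each memory state~$\mu$, consists of
\begin{itemize}
\item one tuple $(\mu,(0,0),0,\cdot)$ and one tuple $(\mu,(0,0),\omega,\cdot)$;
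\item for each $1\leq j\leq n$, either one tuple $(\mu,(j,0),-1,\cdot)$, in which
  case we say that $\mu$ \emph{vetoes}~$j$, or else one tuple
  $(\mu,(j,0),0,\cdot)$ and one tuple $(\mu,(j,1),0,\cdot)$.
\end{itemize}
A family of tables $(\theta_u)_{u\in A_n^*}$ defines a graph with an edge from
$(u,\mu)$ to $(ua,\mu')$, labelled by $a$ and $\delta$, for every
$(\mu,a,\delta,\mu')\in\theta_u$. A \emph{thread} is a path in this graph starting
in $(\varepsilon,1)$. The next lemma describes the limit situation. Note that it
mentions no capacity.

\begin{lemma}
\label{lem-count}
Suppose that a family of tables over $m$ memory states has the following
properties.
\begin{enumerate}
\item Every thread with infinitely many updates $-1$ has infinitely many
  updates~$\omega$.
\item No thread along a fair word has infinitely many updates~$\omega$.
\end{enumerate}
Then $m\geq n+1$.
\end{lemma}

\noindent
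The proof uses the two properties in alternation, from the highest level
downwards. By the first, a thread can be driven to a point after which it vetoes
no level up to~$j$ unless it is restarted. By the second, one of its continuations
reaches a point after which it stays ready to veto~$j$ while lower levels are
played. In the end, $n+1$ threads with different behaviours meet in one node.
Together with Lemma~\ref{lem-transfer}, this answers problem~(A); see
Appendix~\ref{app-memory}.

\begin{theorem}
\label{thm-memory}
Let $k,N\geq 1$ and $n=(N+1)^k-1$.
\begin{enumerate}
\item If player~$\Box$ wins a game of dimension $k$ with capacity~$N$, then she
  does so with $n+1$ memory states.
\item For every $\alpha\in\Nset$ there is $M$ such that she wins
  $G(\V_k,t_{n,M})$ with capacity~$N$, but no strategy with at most $n$ memory
  states wins it with capacity~$\alpha$.
\item She wins $G(\V_k,t_n)$ with capacity~$N$, but no strategy with at most $n$
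  memory states wins it with any finite capacity.
\end{enumerate}
\end{theorem}

\begin{corollary}
The trade-off conjecture for tree arenas is false, already for one resource, the
co-B\"uchi condition, width two, and regular trees.
\end{corollary}

\subsection{Simulation and Duality}

Theorem~\ref{thm-memory} rules out translations that guess a finite-memory
strategy, but an automaton might guess some other certificate. To exclude this,
observe that for a nondeterministic $B$-automaton $\B$ and every $\alpha$, the
set $\{t\mid\sem{\B}(t)\leq\alpha\}$ is recognized by a nondeterministic parity
automaton with \emph{the same priorities} as~$\B$. It just stores the
consumptions in its states. We show that the function $f=\sem{\V_1}$ requires
more and more priorities.

\begin{lemma}
\label{lem-index}
If a nondeterministic parity automaton with fewer than $2n$ priorities accepts
$t_{n,M}$ for every~$M$, then $f$ is unbounded on the trees that it accepts.
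\end{lemma}

\noindent
On the other hand, the two moves of player~$\Box$ in $\V_1$ go in different
directions. A strategy of player~$\Diamond$ can therefore be written on the tree,
where it can be guessed by an automaton or quantified in a formula. This answers
problem~(B); see Appendix~\ref{app-automata}.

\begin{theorem}
\label{thm-automata}
The function $f$ is computed by an alternating $B$-automaton with the co-B\"uchi
condition and by a nondeterministic $S$-automaton with the B\"uchi condition,
both of dimension one, and it is definable in cost MSO. It is not equivalent to
the function of any nondeterministic $B$-automaton, whatever its dimension and
priorities.
\end{theorem}

\section{An Algorithm for Domination}
\label{sec-domination}

Throughout this section, $\calS$ is a nondeterministic $S$-automaton of
dimension~$d$, and $\A$ is an alternating $B$-automaton with states~$Q$. We have
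$\sem{\calS}\not\preccurlyeq\sem{\A}$ iff there is a sequence of trees on which
$\sem{\A}$ is bounded and $\sem{\calS}$ is not. We describe the limit of such a
sequence by a single object.

Let $D=\{0,1\}\times 2^{\{1,\ldots,d\}}$. A \emph{plan} is a map $\tau$ from $D^*$
to the transitions of $\calS$ such that $\tau(\varepsilon)$ starts in the initial
state, and $\tau(u(b,F))$ starts in the state that $\tau(u)$ sends in
direction~$b$. Along a word over~$D$, some resources of $\calS$ are
\emph{watched}, initially all of them. A step $(b,F)$ first stops watching the
resources in~$F$, then executes the update for direction~$b$, and finally starts
watching the resources that this update reloads or checks. We use one pair
$(G_i,R_i)$ per resource. The set $G_i$ consists of the steps that consume $i$
while it is watched, and $R_i$ of those that reload or check~$i$. A plan is a
\emph{witness} if the following conditions hold.
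\begin{enumerate}
\item[(W1)] No resource is ever checked while it is watched.
\item[(W2)] The parity condition of $\calS$ holds along every fair word.
\item[(W3)] Player~$\Box$ wins the following game on $Q\times D^*$ from
  $(q_0,\varepsilon)$. In $(q,u)$ she selects an option of $\A$ for $q$ and the
  letter read by $\tau(u)$. Player~$\Diamond$ selects a move $(b,q',\delta,p)$ in
  it and a set~$F$, and the play continues in $(q',u(b,F))$. She must ensure that
  every resource of $\A$ that is consumed infinitely often is reloaded infinitely
  often, and that the parity condition of $\A$ holds whenever the word over $D$
  is fair.
\end{enumerate}

\begin{lemma}
\label{lem-witness}
We have $\sem{\calS}\not\preccurlyeq\sem{\A}$ iff there is a witness.
\end{lemma}

\noindent
The definition of a witness involves no numbers, and the set of watched resources
can be kept in a finite control. Being a plan, (W1), and (W2) are
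$\omega$-regular conditions on all branches, and (W3) is the acceptance condition
of an ordinary alternating automaton. Thus (F3) applies to the set of witnesses,
which solves problem~(C); see Appendix~\ref{app-domination}.

\begin{theorem}
\label{thm-domination}
Given a nondeterministic $S$-automaton $\calS$ and an alternating
$B$-automaton~$\A$, it is decidable whether $\sem{\calS}\preccurlyeq\sem{\A}$.
Domination and equivalence between nondeterministic $S$-automata are decidable
as well.
\end{theorem}

\section{Conclusions}
\label{sec-concl}

On infinite trees, extra capacity may save no memory at all, and nondeterministic
$B$-automata do not capture cost MSO. Our results close the intended route to the
decidability of that logic, but they do not settle its decidability. They suggest
the following questions.
\begin{itemize}
\item Is every sentence of cost MSO equivalent to a nondeterministic
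  $S$-automaton? By Theorem~\ref{thm-domination}, an effective translation in
  this one direction would already make domination decidable for the whole logic.
\item Is there a trade-off on tree arenas for player~$\Diamond$, who wants the
  consumption to be large? Our lower bound concerns only player~$\Box$.
\item What is the exact complexity of the problems in
  Theorem~\ref{thm-domination}?
\end{itemize}

\newpage
\appendix

\begin{center}
\huge\bf Technical Appendix
\end{center}

\section{Proofs about Streett Conditions}
\label{app-transfer}

\subsection*{Proof of Lemma~\ref{lem-reload}}
Form the product of the game graph with the memory of the strategy. Keep only the
reachable edges that are consistent with the strategy, and let $M$ be their
number. A path in the product with more than $M$ edges from $G_i$ and none from
$R_i$ repeats an edge from~$G_i$. It therefore contains a cycle that meets $G_i$
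and avoids~$R_i$. Reaching this cycle and repeating it forever gives a consistent
play that is not fair. \qed

\subsection*{Proof of Lemma~\ref{lem-transfer}}
Consider the following finite game between \emph{Labeller} and \emph{Chooser}.
Labeller starts by moving to some $\gamma\in\Gamma_0$. From $\gamma$, Chooser
moves to $(\gamma,a)$ for some $a\in A$. From there, Labeller moves to some
$\gamma'$ with $(\gamma,a,\gamma')\in C$. If there is none, the play enters an
absorbing sink. The edges of Chooser correspond to the elements of
$\Gamma\times A$, so they spell a trace, and the given pairs become pairs of sets
of edges. Chooser wins if the sink is reached, or if the trace is fair and does
not belong to~$W$. This objective is $\omega$-regular, so (F2) applies.

Suppose that Chooser has a finite-memory winning strategy. All plays consistent
with it are fair, because a play that ends in the sink meets each $G_i$ only
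finitely often. By Lemma~\ref{lem-reload}, they are all $M$-covered for some~$M$.
Let $\lambda$ be an $M$-solution, and let Labeller answer each word $u$ by
$\lambda(u)$. By induction on the length of the play, the trace produced so far
is $M$-covered, and hence this answer is a legal move. So the sink is never
reached, and the infinite trace is $M$-covered and belongs to~$W$. Thus Chooser
loses, a contradiction.

Therefore Labeller has a finite-memory winning strategy. Let $\lambda(u)$ be its
answer to~$u$. This map is regular. It is legal along all words because the sink
is avoided, and all its fair traces belong to~$W$. \qed

\section{Proofs of the Memory Bounds}
\label{app-memory}

\subsection*{Proof of Lemma~\ref{lem-record}}
On $t_{n,M}$, let the \emph{record} be the highest level of a round completed
since the last restart (or since the start), and $0$ if there is no such round.
When asked at level~$j$, player~$\Box$ vetoes iff $j$ exceeds the record. Each
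veto raises the record, so there are at most $n$ vetoes without a restart.
By~\eqref{eq-vetoes}, she can make them within capacity~$N$.

Suppose that a consistent play has infinitely many restarts. Then it never enters
a subtree labelled only by~$\lc$, so it spells an infinite $M$-covered word, which
is fair. Let $j$ be the highest level that occurs infinitely often. Then $(j,0)$
occurs only finitely often, and in particular $j\geq 1$. Consider any restart
after which no level above $j$ occurs. At the next round of level~$j$, the record
is smaller than~$j$. That round therefore produces $(j,0)$, whether or not
player~$\Diamond$ asks. Hence $(j,0)$ occurs infinitely often, a contradiction.

On $t_n$ she uses this strategy in whichever copy of $t_{n,M}$ is entered. The
state in which it is entered is irrelevant, since its root carries~$\lc$. A play
along $0^\omega$ has no vetoes and no restarts. \qed

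\subsection*{Proof of Lemma~\ref{lem-count}}
Call a vertex $(u,\mu)$ that lies on some thread a \emph{situation}. It
\emph{vetoes}~$j$ if $\mu$ vetoes $j$ in~$\theta_u$. Write $s\Rightarrow_j s'$ if
there is a path, possibly empty, from $s$ to $s'$ whose letters have level at
most~$j$. Write $s\rightarrow_j s'$ if there is such a path without the
update~$\omega$. We say that $s$ is
\begin{itemize}
\item \emph{$j$-exhausted} if no $s'$ with $s\rightarrow_j s'$ vetoes any of the
  levels $1,\ldots,j$;
\item \emph{$j$-alert}, where $j\geq 1$, if every $s'$ with
  $s\Rightarrow_{j-1}s'$ vetoes~$j$.
\end{itemize}

\smallskip\noindent
\emph{Claim 1. For every situation $s$ and $0\leq j\leq n$, there is a
$j$-exhausted $s'$ with $s\rightarrow_j s'$.}

Otherwise, from every $s'$ with $s\rightarrow_j s'$ we can continue by
$\rightarrow_j$ to a situation that vetoes some $i\leq j$, and take its edge with
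letter $(i,0)$ and update~$-1$. The target $s''$ again satisfies
$s\rightarrow_j s''$. Repeating this gives a thread with infinitely many updates
$-1$ and finitely many updates~$\omega$, contrary to the first assumption.

\smallskip\noindent
\emph{Claim 2. For every situation $s$ and $1\leq j\leq n$, there is a $j$-alert
$s'$ with $s\Rightarrow_j s'$.}

Otherwise, from every $s'$ with $s\Rightarrow_j s'$ we can continue by
$\Rightarrow_{j-1}$ to a situation that does not veto~$j$. We take its edge with
letter $(j,1)$, and then the edge with letter $(0,0)$ and update~$\omega$. The
target $s''$ again satisfies $s\Rightarrow_j s''$. Repeating this gives a thread
with infinitely many updates~$\omega$. After~$s$, its word contains $(j,1)$
infinitely often, and contains neither $(j,0)$ nor any higher level. So the word
is fair, contrary to the second assumption.

\smallskip
Starting from $(\varepsilon,1)$ and using the claims alternately, we find
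situations
\[
  x_n \Rightarrow_n y_n \rightarrow_{n-1} x_{n-1}\Rightarrow_{n-1} y_{n-1}
  \rightarrow_{n-2}\ \cdots\ \Rightarrow_1 y_1\rightarrow_0 x_0
\]
such that each $x_j$ is $j$-exhausted and each $y_j$ is $j$-alert. Let $u$ be the
word component of~$x_0$.

Fix $0\leq j\leq n$. The word $u$ extends the word component of $x_j$ by letters
of level at most~$j$. Every $s$ with $x_j\rightarrow_j s$ vetoes none of the
levels $1,\ldots,j$, so it has an edge with update $0$ for each such letter. Hence
there is $\mu_j$ with $x_j\rightarrow_j(u,\mu_j)$, and $\mu_j$ vetoes none of
$1,\ldots,j$ in~$\theta_u$. If $j<n$, then also
$y_{j+1}\Rightarrow_j(u,\mu_j)$, so $\mu_j$ vetoes $j+1$ in~$\theta_u$.

For $j<j'$, the level $j+1$ is thus vetoed by $\mu_j$ but not by $\mu_{j'}$ in the
same table. So $\mu_0,\ldots,\mu_n$ are pairwise distinct. \qed

\subsection*{Proof of Theorem~\ref{thm-memory}}
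\emph{Item 1.} Store the vector of consumptions, which lies in
$\{0,\ldots,N\}^k$, in the vertices, and redirect the edges that exceed the
capacity to a losing sink. Player~$\Box$ wins the resulting parity game, and by
(F1) she has a memoryless winning strategy. In the original game, this is a
strategy with $(N+1)^k=n+1$ memory states.

\smallskip\noindent
\emph{Item 2.} The first assertion holds for all $M$ by Lemma~\ref{lem-record}.
Suppose that for every $M$, some strategy $\sigma_M$ with at most $n$ memory
states wins $G(\V_k,t_{n,M})$ with capacity~$\alpha$. By adding unused states, we
may assume that it has exactly~$n$.

For $u\in T_{n,M}$, we read off a table $\theta_u$ from $\sigma_M$. Start in
$(\pass,\code{u})$ with memory state~$\mu$, and let player~$\Diamond$ keep the
state $\pass$ except when he asks. The two tuples of level $0$ record the memory
state after a recess without and with a restart. For $j\geq 1$, let him ask at
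level~$j$. If $\sigma_M$ vetoes, this round gives the tuple
$(\mu,(j,0),-1,\cdot)$. Otherwise it gives $(\mu,(j,1),0,\cdot)$, and the round of
level $j$ in which he does not ask gives $(\mu,(j,0),0,\cdot)$.

Every thread along an $M$-covered word now corresponds to a history or play
consistent with~$\sigma_M$, where the updates $-1$ are the vetoes and the updates
$\omega$ are the restarts. Such a thread has finitely many updates~$\omega$.
By~\eqref{eq-vetoes}, it has at most $K=(\alpha+1)^k-1$ updates $-1$ without an
intervening~$\omega$.

Define a constraint system over $A_n$, independent of~$M$, as follows.
\begin{itemize}
\item A label is a pair $(\theta,X)$, where $\theta$ is a table over $n$ memory
  states and $X\subseteq\{1,\ldots,n\}\times\{0,\ldots,K\}$. It belongs to
  $\Gamma_0$ if $(1,0)\in X$.
\item We put $((\theta,X),a,(\theta',X'))\in C$ if for all $(\mu,c)\in X$ and
  $(\mu,a,\delta,\mu')\in\theta$ we have $(\mu',c')\in X'$. Here $c'$ is $c$,
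  $c+1$, or $0$ when $\delta$ is $0$, $-1$, or $\omega$, respectively. In
  particular, this requires $c'\leq K$.
\item The set $W$ consists of the traces along which no thread has infinitely many
  updates~$\omega$. Its complement is recognized by a B\"uchi automaton that
  guesses the thread, so $W$ is $\omega$-regular.
\item The pairs are those of $A_n$; they ignore the labels.
\end{itemize}
Label each $u\in T_{n,M}$ by $\theta_u$ and by the set of all $(\mu,c)$ such that
some thread reaches $(u,\mu)$ with $c$ updates $-1$ since its last~$\omega$ (or
since its start). Label the other words arbitrarily. This is an $M$-solution.

By Lemma~\ref{lem-transfer}, there is a limit solution. Since it is legal along
all words, no thread of its tables has more than $K$ updates $-1$ without an
intervening~$\omega$. This gives the first assumption of Lemma~\ref{lem-count}.
The second holds because all fair traces belong to~$W$. The lemma yields
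$n\geq n+1$, a contradiction.

\smallskip\noindent
\emph{Item 3.} The first assertion is again Lemma~\ref{lem-record}.
Player~$\Diamond$ can move to $(\pass,0^M1)$ for any~$M$. Hence a strategy that
wins on $t_n$ with capacity $\alpha$ induces, for every~$M$, a strategy with the
same number of memory states that wins on $t_{n,M}$ with capacity~$\alpha$. By
Item~2, this number exceeds~$n$. \qed

\section{Proofs about Simulation and Duality}
\label{app-automata}

\subsection*{Proof of Lemma~\ref{lem-index}}
Let $\calN$ be the automaton. We may assume that some tree is accepted from each
of its states, because other states occur in no accepting run.

\smallskip\noindent
\emph{Step 1: a limit run.}
Let $I=\{0^j,0^j1\mid 0\leq j\leq n\}$ be the set of proper prefixes of codewords.
For $u\in T_{n,M}$ and $x\in I$, the letter of $t_{n,M}$ at $\code{u}x$ depends
only on~$x$; denote it by $\ell(x)$. Let $\Gamma$ consist of the maps $\gamma$
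that assign states of $\calN$ to the nodes of $I$ and to their children, and that
obey a transition reading $\ell(x)$ at each $x\in I$. Let $\gamma\in\Gamma_0$ if
$\gamma(\varepsilon)$ is initial, and let $(\gamma,a,\gamma')\in C$ if
$\gamma(\code{a})=\gamma'(\varepsilon)$. The priority of $(\gamma,a)$ is the
largest priority of a state $\gamma(x)$, where $x$ is a proper prefix of
$\code{a}$. Let $W$ be the parity condition for these priorities, and take the
pairs of~$A_n$.

An accepting run on $t_{n,M}$ gives an $M$-solution. By Lemma~\ref{lem-transfer},
there is a limit solution $\lambda$ computed by a complete deterministic finite
automaton $\D$ over~$A_n$, all of whose states are reachable. Give the $a$-edge
leaving a state with output $\gamma$ the priority of $(\gamma,a)$. Then $\D$ has
fewer than $2n$ priorities, and its run on every fair word satisfies the parity
condition.

\smallskip\noindent
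\emph{Step 2: good components.}
For $B\subseteq A_n$, a \emph{$B$-component} is a nonempty set of states of $\D$
that is closed under $B$-edges and strongly connected by them. Its priority is the
largest priority of a $B$-edge leaving one of its states. Every nonempty set that
is closed under $B$-edges contains a $B$-component. For $1\leq j\leq n$, let $B_j$
be the set of letters of level at most~$j$, and let
$B'_j=B_j\setminus\{(j,0)\}$. A $B_j$-component with even priority is called
\emph{good}.

We claim that a good component is reachable from every state~$z$. Among the states
reachable from~$z$, choose successively
\[
  Z_n\supseteq Z'_n\supseteq Z_{n-1}\supseteq\cdots\supseteq Z_1\supseteq Z'_1,
\]
where $Z_j$ is a $B_j$-component and $Z'_j$ is a $B'_j$-component. Their
priorities satisfy $p_n\geq p'_n\geq\cdots\geq p_1\geq p'_1$. Consider a word that
leads from the initial state to $Z'_j$, then uses only letters of $B'_j$, and
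traverses every $B'_j$-edge of $Z'_j$ infinitely often. It is fair, so $p'_j$ is
even. If all $p_j$ were odd, these $2n$ priorities would be pairwise distinct,
which is impossible. Hence some $Z_j$ is good.

\smallskip\noindent
\emph{Step 3: a strategy for player $\Diamond$.}
Fix $K\in\Nset$, and consider the game of $\V_1$ on any tree that has the letter
$\ell(x)$ at $\code{u}x$ for all $u\in A_n^*$ and $x\in I$. Player~$\Diamond$ runs
$\D$ on the word spelled by the rounds. He \emph{attempts} a finite word by
playing its letters in order, asking exactly for those of the form $(j,1)$. The
attempt either succeeds or ends with a veto, which produces $(j,0)$ instead
of~$(j,1)$.

He plays in phases. In phase~$0$ he attempts a word that leads to a good
component. After a veto he makes a new such attempt from the current state of
$\D$, which is possible by Step~2. Let $Z$ be the good component reached by the
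successful attempt, say a $B_j$-component. In every later phase he attempts a word
over $B_j$ that traverses a $B_j$-edge of $Z$ of the largest priority and then
ends with $(0,0)$. He restarts in this last round and nowhere else. A veto
produces a letter of $B_j$, so $\D$ stays in~$Z$, and he makes a new such attempt.
Each phase ends with its first successful attempt. He \emph{stops} as soon as
there have been $K+1$ vetoes without a restart.

In a play that never stops, every phase ends. Such a play has infinitely many
restarts, and the run of $\D$ on its word satisfies the parity condition.

\smallskip\noindent
\emph{Step 4: an accepted tree.}
Let $U\subseteq A_n^*$ be the prefix-closed set of words spelled by the histories
that consist of complete rounds, follow this strategy, and have not stopped. Each
$u\in U$ determines its history, since the answers of player~$\Box$ can be read
from the letters. Therefore every infinite word whose prefixes all lie in $U$ is
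spelled by a play that never stops.

Define a tree $t$ and a run of $\calN$ on it. For $u\in U$ and $x\in I$, the node
$\code{u}x$ gets the letter $\ell(x)$ and the state $\lambda(u)(x)$. If a child of
such a node is not itself of this form, then $\lambda(u)$ still assigns a state to
it. We attach there a tree accepted from that state, together with an accepting
run. Since $\lambda$ is legal, the result is a run. Each branch either enters an
attached tree or encodes a word whose prefixes all lie in~$U$. In both cases it
satisfies the parity condition, so $\calN$ accepts~$t$.

The strategy of Step~3 can be played in $G(\V_1,t)$ until it stops. Every
consistent play exceeds capacity $K$ or has infinitely many restarts. Hence
$f(t)>K$. \qed

\subsection*{Proof of Theorem~\ref{thm-automata}}
The alternating automaton is $\V_1$ itself. For fixed~$N$, the game $G(\V_1,t)$
with capacity $N$ is determined, by (F1) applied as in Item~1 of
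Theorem~\ref{thm-memory}. Fix a strategy of player~$\Diamond$. The two moves of
player~$\Box$ have different directions, so at most one consistent history ends
in any given node of~$t$. The strategy can thus be replaced by a memoryless one
with the same plays, and this can be encoded by a fixed number of sets of nodes.

Consequently, $f(t)\leq N$ iff for every memoryless strategy of player~$\Diamond$
there is a consistent play with finitely many restarts in which every set $X$ of
vetoes not separated by a restart satisfies $|X|\leq N$. This is a sentence of
cost MSO.

The $S$-automaton $\calS$ guesses a strategy of player~$\Diamond$. It stores the
state of $\V_1$ and whether the last move was a restart, and it has a sink that
accepts every tree without updates. At a vertex of player~$\Diamond$, it executes
one move and sends the sink in the other direction. At a vertex of player~$\Box$,
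it executes both moves. At any vertex it may instead check the resource and send
the sink in both directions. The sink and the states entered by a restart have
priority~$2$, and the others have priority~$1$.

An accepting run whose outputs all exceed $N$ describes a strategy under which
every play exceeds capacity $N$ or has infinitely many restarts. Conversely, such
a strategy gives such a run, by checking as soon as the consumption is $N+1$. So
$\sem{\calS}(t)>N$ iff $f(t)>N$, for every~$N$. That is, $\sem{\calS}=f$.

Finally, suppose that $f$ is equivalent to $\sem{\B}$ for a nondeterministic
$B$-automaton~$\B$. Choose $n$ such that $\B$ has fewer than $2n$ priorities. By
Lemma~\ref{lem-record}, $f(t_{n,M})\leq n$ for all~$M$, so there is $\alpha$ with
$\sem{\B}(t_{n,M})\leq\alpha$ for all~$M$. Storing the consumptions in the states
gives a nondeterministic parity automaton for $\{t\mid\sem{\B}(t)\leq\alpha\}$
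with fewer than $2n$ priorities. By Lemma~\ref{lem-index}, $f$ is unbounded on
this set, which contradicts the equivalence. \qed

\section{Proofs about Domination}
\label{app-domination}

\subsection*{Proof of Lemma~\ref{lem-witness}}
Suppose first that there is a witness. By (F3), there is a regular witness~$\tau$.
The game in (W3) is then the unfolding of a finite game, whose vertices record the
state of~$\A$, the state of the automaton computing~$\tau$, and the watched
resources. By (F2), player~$\Box$ has a finite-memory winning strategy~$\sigma$.
In every consistent play, each resource of $\A$ that is consumed infinitely often
is reloaded infinitely often. By Lemma~\ref{lem-reload}, $\sigma$ keeps the
consumptions of $\A$ at most~$N$, for some~$N$.

Let $M\in\Nset$. Restrict $D^*$ to the words in which, at every step, $F$ is the
set of resources of $\calS$ whose current consumption is at least~$M$. These words
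correspond bijectively to $\{0,1\}^*$, and on them $\tau$ defines a tree $t$ and a
run of $\calS$ on~$t$. All these words are $M$-covered, so all the infinite ones
are fair. By (W2), the run is accepting. A resource that is not watched has
consumption at least~$M$, so by (W1) all outputs are at least~$M$. Thus
$\sem{\calS}(t)\geq M$. The restriction of $\sigma$ wins $G(\A,t)$ with
capacity~$N$, again because all the infinite words involved are fair. As $N$ does
not depend on~$M$, we get $\sem{\calS}\not\preccurlyeq\sem{\A}$.

Conversely, suppose that for some $N$ the function $\sem{\calS}$ is unbounded on
the trees with $\sem{\A}(t)\leq N$. Let $k$ be the dimension of~$\A$, and call the
elements of $Q\times\{0,\ldots,N\}^k$ \emph{configurations}. Define a constraint
system over $D$ as follows.
\begin{itemize}
\item A label is a tuple $(\rho,H,X,o)$. Here $\rho$ is a transition of $\calS$,
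  $H$ is a set of resources of~$\calS$ (the watched ones), and $X$ is a set of
  configurations. The map $o$ assigns to each $(q,c)\in X$ an option of $\A$ for
  $q$ and the letter read by~$\rho$.
\item The label is in $\Gamma_0$ if $\rho$ starts in the initial state, $H$
  contains all resources, and $X$ contains the initial configuration
  $(q_0,(0,\ldots,0))$.
\item We put $((\rho,H,X,o),(b,F),(\rho',H',X',o'))\in C$ if the following hold.
  \begin{enumerate}
  \item[(a)] The transition $\rho'$ starts in the state that $\rho$ sends in
    direction~$b$. The set $H'$ consists of $H\setminus F$ and the resources that
    $\rho$ reloads or checks in direction~$b$.
  \item[(b)] No resource in $H\setminus F$ is checked by $\rho$ in direction~$b$.
  \item[(c)] For each $(q,c)\in X$, every move of $o(q,c)$ in direction $b$ keeps
    the consumptions at most $N$ and leads to a configuration in~$X'$.
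  \end{enumerate}
\item A trace belongs to $W$ if it satisfies the parity condition of $\calS$, and
  every infinite play of $\A$ along it that starts in the initial configuration
  and follows the options $o$ satisfies the parity condition of~$\A$. This set is
  $\omega$-regular.
\item The pairs are those of Section~\ref{sec-domination}.
\end{itemize}

Given~$M$, choose a tree $t$ with $\sem{\A}(t)\leq N$ and an accepting run of
$\calS$ on $t$ whose outputs all exceed~$M$. As in Item~1 of
Theorem~\ref{thm-memory}, player~$\Box$ wins $G(\A,t)$ with capacity $N$ by a
strategy that depends only on the node and the configuration. For $u\in D^*$, let
$v$ be its sequence of directions. Label $u$ by the transition of the run at~$v$,
the resources watched after~$u$, the configurations that the strategy can reach
at~$v$, and the options that it selects there.

All infinite traces of this labelling belong to~$W$, and (a) and (c) always hold.
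For~(b), let the trace of $u(b,F)$ be $M$-covered, and let $i\in H\setminus F$ at
its last step. Then $i$ has been watched ever since it was last reloaded or
checked, or since the start. So its consumption is at most~$M$, and the run does
not check it. The labelling is therefore an $M$-solution.

By Lemma~\ref{lem-transfer}, there is a limit solution. Its transitions form a
plan by~(a). Condition (W1) follows from~(b), and (W2) from the definition of~$W$.
The maps $o$ define a strategy in the game of (W3). By~(c), it keeps the
consumptions at most $N$ in every play. By the definition of~$W$, it satisfies the
parity condition of $\A$ along fair words. Hence the plan is a witness. \qed

\subsection*{Proof of Theorem~\ref{thm-domination}}
The first assertion follows from Lemma~\ref{lem-witness} and (F3). For the second,
it suffices to turn a nondeterministic $S$-automaton $\calS'$ into an alternating
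$B$-automaton $\A$ with $\sem{\A}=\sem{\calS'}$. We recall this dualization
(cf.~\cite{CL10}) for completeness.

The automaton $\A$ stores the state of $\calS'$ and the watched resources. At each
node, player~$\Diamond$ selects a transition of~$\calS'$, and player~$\Box$ answers
with a step $(b,F)$ as in Section~\ref{sec-domination}. Formally, an option lists
her answers to all transitions. A resource of $\A$ is consumed when the
corresponding resource of $\calS'$ is consumed while watched, and it is reloaded
when the latter is reloaded or checked. If a watched resource is checked, or if
there is no transition, the play enters a sink with priority $0$ and no updates.
All other priorities are those of $\calS'$ increased by one.

Suppose that player~$\Box$ wins $G(\A,t)$ with capacity~$N$. Against an accepting
run of~$\calS'$, she must reach a check of a watched resource, whose output is then
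at most~$N$. Hence $\sem{\calS'}(t)\leq N$.

Conversely, let $\sem{\calS'}(t)\leq N$. Consider the game in which
player~$\Diamond$ selects transitions and player~$\Box$ selects only directions.
She wins if he gets stuck, an output of at most $N$ occurs, or the parity condition
of $\calS'$ fails. This becomes a parity game once the consumptions, capped at
$N+1$, are stored in the vertices. A winning strategy of player~$\Diamond$ would be
an accepting run of value greater than~$N$, so by (F1) player~$\Box$ wins. In
$G(\A,t)$ she selects the same directions, and stops watching a resource just
before its consumption would reach $N+1$. This respects capacity~$N$, and every
output of at most $N$ is a check of a watched resource. Hence
$\sem{\A}(t)\leq N$. \qed

\end{document}
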